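# Cheating strategies for popular matchings: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agents rank posts, possibly with ties, and a central authority selects an arbitrary popular matching. Nasre (STACS 2013; SIAM J. Discrete Math. 2014) proved that a single agent who knows all the lists can compute an optimal *better always* misreport in $O(\sqrt n\,m)$ time, and in $O(m+n)$ time if the lists are strict. Here $n$ counts the agents and posts, and $m$ is the total length of the lists. We give a short proof of this theorem. The truthful agents alone determine two sets of posts, $K$ and $D$. A submitted list whose first choices lie in $K$ can yield exactly those of its $f$-posts and $s$-posts that lie in $D$. Any other list can yield only posts outside $K$. The optimal strategy is read off from these two facts.

## 1 Introduction

Let $G=(\mathcal A\cup\mathcal P,E)$ be a bipartite graph of agents and posts with $n$ vertices, none isolated, and $m$ edges. Every agent orders her neighbours in a preference list. Ties are allowed, and a list without ties is *strict*. Each agent $x$ also has a private *last resort* $\ell(x)$ at the bottom of her list, which stands for being unmatched. A matching of an instance therefore matches every agent. The word "post" includes last resorts, and the posts of $\mathcal P$ are called *real*. An agent compares two matchings by the posts they give her.

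**Definition 1.** A matching $M$ is *popular* if, for every matching $M'$, at least as many agents prefer $M$ to $M'$ as prefer $M'$ to $M$.

**Our problem.** The instance $G$ records the true lists and is assumed to have a popular matching. One agent $a_1$ knows all the lists. She may replace her true list $T$ by any nonempty list $L$ of real posts, with or without ties, followed by $\ell(a_1)$. Call the resulting instance $G_L$. The authority may select any popular matching, so what matters to her is the set

$$\operatorname{Out}(L)=\{M(a_1): M\text{ is popular in }G_L\}.$$

The words "better" and "best" always refer to $T$. Posts absent from $T$ are worse than $\ell(a_1)$.

**Definition 2** (after [10]). Let $q$ be a best post of $\operatorname{Out}(T)$. A list $L$ makes $a_1$ *better always* if $\operatorname{Out}(L)\neq\emptyset$ and

1. every post of $\operatorname{Out}(L)$ is at least as good as $q$;
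2. unless $q$ is a true first choice, some post of $\operatorname{Out}(L)$ is better than $q$.

We call such a list *optimal* if each post of $\operatorname{Out}(L)$ is at least as good as each post of $\operatorname{Out}(L')$, for every list $L'$.

The task is to find an optimal list, or to report that $a_1$ should stay truthful because no list makes her better always.

### 1.1 Our contributions

- We give a formula for $\operatorname{Out}(L)$ that covers every list that could help $a_1$ (Theorem 2). It involves one set of posts $D$, her *menu*, which does not depend on $L$.
- We deduce Nasre's theorem [10, 11]: the task can be solved in $O(\sqrt n\,m)$ time, and in $O(m+n)$ time for strict lists (Theorem 5). Her criteria for when cheating is possible follow as well (Theorems 3 and 4, and Section 5.3).

The proof in [10, Sections 3–5] develops a weighted switching graph and classifies its edges and components. It then adds a dummy agent, compares the edges pruned from the true, modified and falsified instances, and argues with tight sets of agents and posts. None of these steps is needed here, because a single graph serves all the relevant lists at once. We rely only on the two background results in Section 2, which [10] also starts from.

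### 1.2 Related work

Popularity is due to Gärdenfors [3]. Abraham et al. [1] characterized popular matchings under one-sided preferences, and McDermid and Irving [8] described their structure for strict lists by a switching graph. Nasre [10, 11] extended that graph to ties and used it to prove the theorem considered here. We know of no other proof. The form of the optimal list, a target followed by an unobtainable post, is hers. So is the choice of the second post in Lemma 5(b).

Two later papers contain ideas that we use. Ghosal and Paluch [4] study manipulation of rank-maximal matchings. They define our set $K$ by deleting the manipulator from the graph of first choices, and they prove the analogue of Lemma 2. Matsui and Hamaguchi [7] describe the popular matchings of a fixed instance through a minimum vertex cover of that graph. Lemma 3, which we prove directly, is their description for one particular cover.

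The augmentation in Theorem 2 is the classical argument behind the Mendelsohn–Dulmage theorem [9]. Describing an agent's options by a menu independent of her report is standard in mechanism design [5]. What we add is the menu formula for popular matchings and the derivation of the theorem from it.

## 2 Background

Let $\Gamma$ be a bipartite graph of agents and posts, and let $\nu(\Gamma)$ be the size of its maximum matchings. A post is *even* in $\Gamma$ if some maximum matching misses it. The following facts are classical.

**Lemma 1** ([2, 6]). *Let $N$ be any maximum matching of $\Gamma$.*

- (a) *The even posts are those reached by an alternating path of even length from a post missed by $N$. Given $N$, they can be found in linear time.*
- (b) *Every agent with an even neighbour is matched by $N$ to an even post.*
- (c) *These agents, together with the posts that are not even, form a vertex cover of size $\nu(\Gamma)$.*
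- (d) *Every matching can be enlarged to a maximum one along augmenting paths. Each augmentation takes linear time and keeps all covered vertices covered.*

For an instance $H$, let $H_1$ be the graph of its rank-1 edges, on all agents and posts. Let $f_H(x)$ be the set of first choices of agent $x$. Let $s_H(x)$ be the set of her highest-ranked posts among those that are even in $H_1$.

**Theorem 1** (Abraham et al. [1]). *A matching $M$ is popular in $H$ if and only if*

1. *$M\cap H_1$ is a maximum matching of $H_1$, and*
2. *$M(x)\in f_H(x)\cup s_H(x)$ for every agent $x$.*

*If a popular matching exists, one can be found in $O(\sqrt n\,m)$ time, and in $O(m+n)$ time when the lists are strict.*

## 3 The menu characterization

Let $\mathcal A'=\mathcal A\setminus\{a_1\}$ and $B=G_1-a_1$. Define

$$K=\{\text{posts covered by every maximum matching of }B\}.$$

Last resorts are isolated in $B$, so none lies in $K$.

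For a list $L$, let $f(L)$ be its set of first choices, and let $s(L)$ be the set of its highest-ranked posts outside $K$. Both sets are nonempty. For $x\in\mathcal A'$, write $f(x)$ and $s(x)$ for the corresponding sets of her list. Put

$$Z=\{x\in\mathcal A': f(x)\not\subseteq K\}.$$

For $x\in Z$ we have $s(x)=f(x)\setminus K$.

Let $R$ be the graph on $\mathcal A'$ and all posts that joins each $x$ to $f(x)\cup s(x)$, except that edges between $Z$ and $K$ are omitted. The *menu* is

$$D=\{p: R-p\text{ has a matching that covers }\mathcal A'\}.$$

None of $B,K,Z,R,D$ depends on the list that $a_1$ submits.

**Lemma 2.** *If $f(L)\not\subseteq K$, then $\operatorname{Out}(L)\subseteq f(L)\setminus K$.*

*Proof.* Let $H=G_L$. Some maximum matching of $B$ misses a post of $f(L)$. Giving that post to $a_1$ shows that $\nu(H_1)>\nu(B)$. By Theorem 1, a popular matching of $H$ therefore has more than $\nu(B)$ rank-1 edges. One of them must be an edge $(a_1,p)$, and the others form a maximum matching of $B$ that misses $p$. Hence $p\in f(L)\setminus K$. ∎

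**Lemma 3.** *Let $f(L)\subseteq K$. A matching $M$ is popular in $G_L$ if and only if $M(a_1)\in f(L)\cup s(L)$, all other edges of $M$ lie in $R$, and $M$ covers $K$.*

*Proof.* Let $H=G_L$. By Lemma 1(c), $K\cup Z$ is a vertex cover of $B$ of size $\nu(B)$. It also covers $H_1$, because $f(L)\subseteq K$. Thus $\nu(H_1)=\nu(B)=|K\cup Z|$, and so

$$\text{a matching of }H_1\text{ is maximum}\iff\text{it covers }K\cup Z\text{ and has no edge between }Z\text{ and }K.\tag{1}$$

By (1), no post of $K$ is even in $H_1$. Every other post is even in $H_1$, since maximum matchings of $B$ remain maximum in $H_1$. Hence $s_H(a_1)=s(L)$, and $s_H(x)=s(x)$ for $x\in\mathcal A'$.

Both sides of the lemma therefore imply condition 2 of Theorem 1, so let $M$ satisfy that condition. Every edge of $M$ that meets $K\cup Z$ has rank 1, because the sets $s(\cdot)$ avoid $K$ and $s(x)\subseteq f(x)$ for $x\in Z$. Also, $M$ covers $Z$, as it covers all agents. By (1), condition 1 holds exactly when $M$ covers $K$ and has no edge between $Z$ and $K$. The last requirement says that the edges of $M$ at $\mathcal A'$ lie in $R$. ∎

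**Theorem 2.** *If $f(L)\subseteq K$, then*

$$\operatorname{Out}(L)=\bigl(f(L)\cup s(L)\bigr)\cap D.$$

*Proof.* Let $M$ be popular in $G_L$. By Lemma 3, $p=M(a_1)$ lies in $f(L)\cup s(L)$, and the other edges of $M$ show that $p\in D$.

Conversely, let $p\in(f(L)\cup s(L))\cap D$. A maximum matching of $B$ covers $K$, and by Lemma 1(b) it has no edge between $Z$ and $K$. Its edges at $K\setminus\{p\}$ therefore form a matching of $R-p$. Augment this to a maximum matching $N$ of $R-p$. Then $N$ still covers $K\setminus\{p\}$, and it covers $\mathcal A'$ because $p\in D$. By Lemma 3, $N\cup\{(a_1,p)\}$ is popular in $G_L$. ∎

**Example 1.** Take the strict lists

$$a_1: p_1,p_2,p_4\qquad a_2: p_1,p_3\qquad a_3: p_1,p_3\qquad a_4: p_2,p_5.$$

Here $K=\{p_1,p_2\}$. Agents $a_2$ and $a_3$ need both $p_1$ and $p_3$ in $R$, and $D$ consists of all the other posts. By Theorem 2, the true list of $a_1$ yields $\{p_4\}$, the list $(p_2,p_4)$ yields $\{p_2,p_4\}$, and the list $(p_2,p_3)$ yields $\{p_2\}$.

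## 4 Cheating strategies: preliminaries

As in [10], write $a_1\in\mathcal A_f$ if $\operatorname{Out}(T)$ contains only true first choices, $a_1\in\mathcal A_s$ if it contains none, and $a_1\in\mathcal A_{f/s}$ otherwise. For an agent in $\mathcal A_f$ the true list is already optimal.

Assume in this section that $a_1\notin\mathcal A_f$. Then Lemma 2 and Theorem 2 give

$$f(T)\subseteq K,\qquad \operatorname{Out}(T)=\bigl(f(T)\cup s(T)\bigr)\cap D\neq\emptyset.\tag{2}$$

In particular $R$ has a matching that covers $\mathcal A'$, so **$D$ is the set of even posts of $R$**. It contains the isolated post $\ell(a_1)$. Let $p^*$ be a best post of $D$.

**Lemma 4.** *No list can yield a post better than $p^*$.*

*Proof.* By Lemma 2 and Theorem 2, every post that a list yields lies in $D$ or outside $K$. Posts of $D$ are no better than $p^*$. Posts outside $K$ are no better than those of $s(T)$, and by (2), $p^*$ is at least as good as these. ∎

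To secure $p^*$, the agent follows it with a post that she cannot receive.

**Definition 3.** A *guard* is a real post outside $K\cup D$.

**Lemma 5.**

- (a) *If $p^*\in K$ and $r$ is a guard, then the strict list $(p^*,r)$ yields exactly $\{p^*\}$.*
- (b) *If $K\not\subseteq D$, then a guard exists.*

*Proof.* (a) For this list $f=\{p^*\}$ and $s=\{r\}$. Apply Theorem 2.

(b) Let $q\in K\setminus D$, and let $N$ be a maximum matching of $R$. As $q$ is not even in $R$, we have $q=N(x)$ for some $x\in\mathcal A'$. By Lemma 1(b), no neighbour of $x$ in $R$ lies in $D$. So any $r\in s(x)$ lies outside $K\cup D$. Finally, $N$ misses $\ell(x)$, so $\ell(x)\in D$ and $r\ne\ell(x)$. Thus $r$ is real. ∎

## 5 Single manipulative agent

### 5.1 An agent in $\mathcal A_s$

**Theorem 3.** *An agent $a_1\in\mathcal A_s$ can get better always if and only if $p^*$ is better than the posts of $s(T)$. In that case a guard exists, and $(p^*,r)$ is optimal for every guard $r$.*

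*Proof.* By (2), we have $f(T)\subseteq K\setminus D$ and $\operatorname{Out}(T)\subseteq s(T)$.

*Necessity.* A list that makes $a_1$ better always yields some post better than those of $s(T)$. By Lemma 4, $p^*$ is at least as good as that post.

*Sufficiency.* Every post better than those of $s(T)$ lies in $K$, so $p^*\in K$. Since $f(T)\subseteq K\setminus D$, a guard $r$ exists by Lemma 5(b). The list $(p^*,r)$ yields $\{p^*\}$ by Lemma 5(a), so it makes $a_1$ better always. It is optimal by Lemma 4. ∎

Here $p^*\notin f(T)$. Lemma 4 thus also recovers Nasre's result that no list brings an agent of $\mathcal A_s$ a true first choice.

### 5.2 An agent in $\mathcal A_{f/s}$

**Theorem 4.** *An agent $a_1\in\mathcal A_{f/s}$ can get better always if and only if a guard exists. In that case $(p^*,r)$ is optimal for every guard $r$.*

*Proof.* By (2), we have $p^*\in f(T)\subseteq K$. A list $L$ makes $a_1$ better always exactly when $\emptyset\ne\operatorname{Out}(L)\subseteq f(T)$.

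*Necessity.* For such a list, $\operatorname{Out}(L)$ is a nonempty subset of $K$, so $f(L)\subseteq K$ by Lemma 2. The set $s(L)$ avoids $K$, and hence avoids $\operatorname{Out}(L)$. By Theorem 2 it avoids $D$, and in particular $\ell(a_1)\notin s(L)$. So every post of $s(L)$ is a guard.

*Sufficiency.* By Lemma 5(a), the list $(p^*,r)$ yields only the true first choice $p^*$. ∎

One procedure handles all cases.

> **Cheating strategy for $a_1$.**
> 1. Find a popular matching $M$ of $G$.
> 2. Compute $K$. If $f(T)\not\subseteq K$, return $T$.
> 3. Compute $R$, $D$ and $p^*$.
> 4. If $s(T)\cap D\neq\emptyset$, the post $p^*$ is better than those of $s(T)$, and a guard $r$ exists, return $(p^*,r)$. Otherwise return $T$.

**Theorem 5** (Nasre [10, 11]). *One can decide whether a single agent can get better always, and find an optimal list if she can, in $O(\sqrt n\,m)$ time. For strict lists, $O(m+n)$ time suffices.*

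*Proof.* By Lemma 2 and Theorem 2, $a_1\in\mathcal A_f$ exactly when $f(T)\not\subseteq K$ or $s(T)\cap D=\emptyset$. In that case the procedure returns $T$, which is optimal. Otherwise Step 4 is correct by Theorems 3 and 4, since for $a_1\in\mathcal A_{f/s}$ the post $p^*\in f(T)$ is automatically better than those of $s(T)$.

Step 1 takes the stated time by Theorem 1. The remaining steps take $O(m+n)$ time, even with ties:

- The rank-1 edges of $M$ at $\mathcal A'$ form a matching of $B$ of size at least $\nu(B)-1$. At most one augmentation makes it maximum, and Lemma 1(a) then gives $K$.
- A scan of the lists gives $R$. By Lemma 3, the edges of $M$ at $\mathcal A'$ form a maximum matching of $R$, so Lemma 1(a) gives $D$.
- Scanning $T$ and $\mathcal P$ finds $p^*$ and carries out Step 4. ∎

**Remark.** Appending the remaining real posts to $(p^*,r)$ changes neither $f$ nor $s$. The same outcome is therefore available when $a_1$ must submit a complete list.

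### 5.3 The criteria in terms of the switching graph

The proof is complete. This subsection only checks that Theorems 3 and 4 agree with the criteria stated in [10, Section 5].

Let $a_1\notin\mathcal A_f$, and fix a popular matching $M$ of $G$, with $M(a_1)\in f(T)$ if $a_1\in\mathcal A_{f/s}$. Relative to a maximum matching, a vertex is *odd* if an alternating path of odd length reaches it from an unmatched vertex, and *unreachable* if no alternating path does. The switching graph of Nasre's modified instance can be built as follows.

1. Add a dummy agent $b$ whose first choices are the unreachable posts of $G_1$, if there are any. Extend $M$ by $(b,\ell(b))$.
2. Join every agent to her $f$-posts and $s$-posts. Delete the edges between odd vertices of the new rank-1 graph.
3. For each remaining edge $(x,q)\notin M$, draw an arc $M(x)\to q$. Its weight is $+1$, $0$ or $-1$ according as $x$ ranks $q$ above, level with, or below $M(x)$.
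4. Let $S$ be the set of posts with a path to an unmatched post, and delete the arcs leaving $S$. The weak components inside $S$ are the *sink components*.

The first choices of $b$ lie in $K$, so (1) still holds and the even posts are unchanged. Every post of $K$ is now odd, and the odd agents are those of $Z$. Step 2 therefore produces $R$ together with the edges at $a_1$ and $b$. No arc enters $\ell(b)$, and no path from outside $S$ enters $S$. Applying Lemma 1(a) to $R$ and the edges of $M$ at $\mathcal A'$ gives, for every post $q$ of $G$,

$$q\in D\iff q\text{ lies in a sink component or has a path to }M(a_1).\tag{3}$$

For $a_1\in\mathcal A_s$, Nasre's criterion asks for a post with property (3) ranked strictly between $f(T)$ and $s(T)$. Since $f(T)\cap D=\emptyset$, this is the criterion of Theorem 3.

For $a_1\in\mathcal A_{f/s}$, it asks for a post outside $K$ that lies in no sink component and has no path of weight $+1$ to $M(a_1)$. An arc $u\to v$ has weight $\mathbf 1_K(v)-\mathbf 1_K(u)$, and $M(a_1)\in K$. Every path from outside $K$ to $M(a_1)$ thus has weight $+1$, so the criterion asks for a post outside $K\cup D$.

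If that post is real, it is a guard. If it is a last resort $\ell(x)$, then $x\in\mathcal A'\setminus Z$ and $M(x)=\ell(x)$. Lemma 1(b) then gives $f(x)\subseteq K\setminus D$, and Lemma 5(b) supplies a guard. So this is the criterion of Theorem 4.

## Conclusion

A single manipulator faces a menu fixed by the other agents. Whenever she has something to gain and can get better always, she does best by naming her favourite post on the menu and then a guard. Given one popular matching, both posts are found in linear time. We have not revisited the other results of [10], on popular pairs, counting and equilibria. It would be interesting to know whether a similar menu describes what a coalition of agents can obtain.
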